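\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\Exp}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\step}[2]{\par\medbreak\noindent{\bf Step #1} ({\em #2\/}).}

\title{Randomized selection with bounded error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine how many comparisons are needed to find the $k$th smallest
of $n$ elements when a fixed probability of error is allowed.  For the
median the answer is $3n/2-\Theta(n^{3/4})$ in the worst case, which is
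less than the average cost of any errorless algorithm.  For every
$k\le(n+1)/2$ it is $n+k-\Theta(f)$, with $f$ given explicitly.  The
bounds extend to approximate selection and reveal a threshold: missing
the median by $o(n^{1/4})$ ranks still costs $3n/2-o(n)$ comparisons,
whereas $n+o(n)$ suffice for any tolerance of order larger than $n^{1/4}$.
\end{abstract}

\begin{quotation}
\noindent{\bf Key words.} Selection, medians, Monte Carlo algorithms,
lower bounds, computational complexity.
\end{quotation}

\section{Introduction}
\label{s:intro}
In the {\em selection problem\/} we receive a multiset $X$ of $n$
elements of a totally ordered universe, and must find its $k$th smallest
element, the {\em target}, by pairwise comparisons.  Breaking ties by
input position takes no extra comparisons and gives each $x\in X$ its
own $\rank(x)\in\{1,\ldots,n\}$.  By symmetry we assume $k\le(n+1)/2$.

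For deterministic algorithms, the published bounds for the median are
$(2+\epsilon)n$ from below \cite{DoZ01} and $2.95n+o(n)$ from above
\cite{DoZ99}; see \cite[\S5.3.3]{Knu98} for the history.  Randomization
does better.  Floyd and Rivest's {\sc Select} \cite{FlR75} makes
$n+k+o(n)$ comparisons.  Kiwiel \cite{Kiw02} proved this on average and
with high probability, with equal elements allowed, and later
\cite{Kiw04} obtained the remainder $O(n^{1/2}\ln^{1/2}n)$ for an
implementable version.  Cunto and Munro \cite{CuM89} showed that
$n+k-O(1)$ comparisons are necessary on average.

The last bound is the reason why {\sc Select} is regarded as optimal.
However, it concerns only algorithms that never err, whose comparisons
must certify the position of every element relative to the target.  An
algorithm that may err needs no certificate, and we know of no lower
bound for such algorithms that reaches the term $k$.  A related question
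is how much is saved by accepting an element of roughly the right rank,
as in Yao's problem of mediocre elements \cite{Yao74}.  Dumitrescu
\cite{Dum19} finds an element within $n^{3/4}$ ranks of the median in
$n+o(n)$ expected comparisons.  The bounds of \cite{HLR23}, which allow
unreliable comparisons, are stated up to constant factors.

We answer both questions.  For an integer $w\ge1$, say that an output $z$
is a {\em success\/} if $|\rank(z)-k|<w$; thus $w=1$ means exact
selection.  For $\delta\in(0,1)$, let $V_\delta(n,k,w)$ be the least $m$
such that some randomized algorithm always stops after at most $m$
comparisons and succeeds on each input with probability at least
$1-\delta$.  Put
\begin{equation}
\alpha:=\frac{k-1/2}{n},\qquad\beta:=1-2\alpha=\frac{n+1-2k}{n},
\label{alphabeta}
\end{equation}
\begin{equation}
h:=\min\left\{wk^{3/4},\,(w^2k)^{2/3}\beta^{-1/3}\right\},\qquad
f:=h+w^2n/k,
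\label{hf}
\end{equation}
where $1/0:=\infty$.  Our main result (Theorem \ref{t:main}) is that for
each fixed $\delta$,
\[
V_\delta(n,k,w)=n+k-\Theta(f)
\]
uniformly in $k$ and $w\le k^{1/4}$.  For exact selection the saving $f$
has the following orders.
\begin{center}
\begin{tabular}{ccccc}
\hline
rank & $k\le n^{3/5}$ & $n^{3/5}\le k\le n/4$ & $k\ge n/4$ & median\\
\hline
\vphantom{$1^{2^3}$}saving & $n/k$ & $k^{2/3}$ &
$n/(n-2k+n^{3/4})^{1/3}$ & $n^{3/4}$\\
\hline
\end{tabular}
\end{center}
So the Cunto--Munro bound fails for algorithms with bounded error, by a
polynomial amount.  Yet the leading constant $3/2$ for the median
survives, even if only one run in a hundred has to succeed.  It drops to
$1$ when the tolerance passes $n^{1/4}$, and to $0$ when it passes
$n^{1/2}$ (Theorem \ref{t:phases}).  We do not determine the constants in
$\Theta(f)$, and we do not narrow the deterministic gap.

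The saving for the median arises as follows.  If a pivot is $d$ ranks
from the target, then one comparison with it predicts the side of an
element except with probability about $d/n$.  {\sc Select} spends its
additional $n/2$ comparisons on ruling out such exceptions.  We cannot
locate the target to within $o(n^{1/2})$ ranks before reading most of the
input.  But we can spread $\Theta(n)$ elements over $\Theta(n^{1/2})$
consecutive pivots.  Then $\Theta(n^{3/4})$ of them meet a pivot within
$\Theta(n^{1/4})$ ranks of the target, and these need not be verified.
The lower bound shows that no algorithm meets near pivots much more
often, and that leaving more elements unverified makes the rank of the
output unpredictable.

Several ingredients have earlier sources.  Nested samples come from
\cite{FlR75,Kiw04}.  Shrinking a sorted list of pivots from both ends
resembles the elimination scheme of \cite{SPP76}, and our spot checks use
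the estimator of \cite{HoT52}.  In the lower bound, charging an element
with the comparison that certifies its side goes back to
\cite{BFPRT73,FlR75}.  Ordering elements by their distance from the
target, in order to count comparisons that straddle it, is an idea of
\cite{CuM89}.  The exponent $1/4$ is familiar from the remainder in
Bahadur's representation of sample quantiles \cite{Bah66}.

The algorithm is described in \S\ref{s:alg}, and its cost and error are
estimated in \S\ref{s:prelim}.  Its parameters are chosen in
\S\ref{s:upper}.  The lower bound, which can be read directly after
\S\ref{ss:facts}, is proved in \S\ref{s:lower}.  The two sides are
combined in \S\ref{s:main}.

We write $\Prob$ for probability, $\Exp$ for expectation, $1[\cdot]$ for
indicators, and $\Exp[Y;\mathcal A]$ for $\Exp(Y1[\mathcal A])$.  It is
convenient to set $\nu:=\min\{k,(w^2k/\beta^2)^{2/3}\}$.  For
$w\le k^{1/4}$, \eqref{hf} gives
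\begin{equation}
h=wk^{1/2}\nu^{1/4},\qquad \nu=\min\{k,h/\beta\},\qquad
(w^2k)^{2/3}\le h\le\nu\le k.
\label{hnu}
\end{equation}

\section{The algorithm {\sc McSelect}}
\label{s:alg}
The algorithm has two versions, with one pivot or many.  Its parameters
are an integer $r<n$, a probability $\theta>0$ and, for the many-pivot
version, an integer $d\ge2$.  Let $\kappa:=(8/\delta)^{1/2}$.

The input is shuffled.  Its first $n':=n-r$ elements are called
{\em early}, and are denoted by $y_1<\cdots<y_{n'}$ in sorted order.  The
other $r$ are {\em late}.  Put
\begin{equation}
\mu:=\alpha r,\qquad W:=\lceil\kappa\mu^{1/2}\rceil+2,\qquad
a:=\lfloor\alpha n'\rfloor-W,\qquad b:=a+2W.
\label{window}
\end{equation}
We keep a sorted list $\mathcal L$ of elements of $[y_a,y_b]$ and a
current window $[y_i,y_j]$.  Each late element is compared with a pivot
from $\mathcal L$; it is a {\em loser\/} if it is smaller than its pivot,
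and a {\em winner\/} otherwise.  To {\em place\/} a loser, compare it
with $y_a$ and, if it is larger, put it in $\mathcal L$ by binary
insertion.  A winner is placed likewise, using $y_b$.

Some late elements form the {\em pending\/} set $\Pi$.  Every element
outside $\Pi$ will be in $\mathcal L$, or known to be below $y_i$, or
known to be above $y_j$.  For $t\in[y_i,y_j]$ and $x\in\Pi$ define
\[
\tau(t):=|\{y\in X\setminus\Pi:y\le t\}|+|\{\text{losers in }\Pi\}|,
\qquad D_x(t):=1[x\le t]-1[x\text{ is a loser}].
\]
For $t\in\mathcal L\cap[y_i,y_j]$, the tentative rank $\tau(t)$ is known
without further comparisons, and
\begin{equation}
\rank(t)=\tau(t)+\sum_{x\in\Pi}D_x(t).
\label{ranktau}
\end{equation}

\begin{algorithm}
\label{alg:mc}
{\sc McSelect}$(X,k)$.
\step{1}{Window}
Shuffle $X$.  Find $\mathcal L:=(y_a,\ldots,y_b)$ by the procedure of
Lemma \ref{l:window}.  Set $i:=a$ and $j:=b$.
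\step{2}{First comparisons}
{\em One pivot:\/} compare every late element with $y_b$, let $\Pi$ be
the set of losers, and go to Step 4.  {\em Many pivots:\/} split the late
elements, in order of position, into groups numbered $a+1,\ldots,b-1$
whose sizes differ by at most one.  Compare the members of group $l$ with
$y_l$.  Let $\Pi$ consist of all late elements.
\step{3}{Sweep}
While $j-i>d$, do the following.  If $\tau(y_{j-1})\ge k$, decrease $j$
by one, place the losers of group $j$, and remove this group from $\Pi$.
Otherwise increase $i$ by one, place the winners of group $i$, and remove
this group from $\Pi$.
\step{4}{Spot checks}
Mark each $x\in\Pi$ independently with probability $\theta$.  Place the
marked elements, leaving $\Pi$ unchanged.
\step{5}{Output}
Return an element $t\in\mathcal L\cap[y_i,y_j]$ for which
$\hat\tau(t):=\tau(t)+\theta^{-1}\sum_{x\text{ marked}}D_x(t)$ is nearest
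to $k$.
\end{algorithm}

\begin{remarks}
\label{r:alg}
(a) A run that is about to exceed a given budget $m$ is stopped with an
arbitrary output.  Hence to prove $V_\delta\le m$ it suffices to show
that, with probability at least $1-\delta$, the unrestricted run both
succeeds and makes at most $m$ comparisons.

(b) After shuffling, the relative order of the input is uniformly random.
We may thus analyze the algorithm on independent uniform variables
$x_1,\ldots,x_n\in(0,1)$.  The conclusions hold for every input,
including inputs with equal elements.
\end{remarks}

\section{Preliminary analysis}
\label{s:prelim}
\subsection{Two probabilistic bounds}
\label{ss:facts}
Besides the inequalities of Markov, Chebyshev and Doob, we need two
standard estimates.

\begin{fact}
\label{f:tail}
Suppose each of the bits $\xi_1,\ldots,\xi_N$ equals $1$ with conditional
probability $p$ given the past, and $\theta_s\in\{0,1\}$ is determined
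before $\xi_s$ is revealed.  If $pN\le\sigma^2$ and
$0\le t\le2\sigma^2$, then
$\Prob[\,|\sum_s\theta_s(\xi_s-p)|\ge t\,]\le2\exp(-t^2/4\sigma^2)$.
\end{fact}
\begin{proof}
Use $\Exp e^{\lambda(\xi_s-p)}\le e^{p\lambda^2}$ for $|\lambda|\le1$,
with $\lambda=\pm t/2\sigma^2$.
\end{proof}

\begin{fact}
\label{f:atom}
A sum of independent bits with total variance $\sigma^2$ takes any given
value with probability at most $1/\sigma$.
\end{fact}
\begin{proof}
For $|t|\le\pi$, its characteristic function has modulus at most
$\exp(-2\sigma^2\sin^2(t/2))\le\exp(-2\sigma^2t^2/\pi^2)$.  Fourier
inversion gives the bound $(\pi/8)^{1/2}/\sigma$.
\end{proof}

\subsection{Finding the window}
\label{ss:window}
For the rest of \S\ref{s:prelim} assume that $k\ge n^{1/5}$, that
$n'\ge\epsilon n$ for a fixed $\epsilon>0$, and that $n$ is large.
Implied constants may depend on $\epsilon$ and $\delta$.  Let
$g:=k^{0.55}$, so that $g\ln^2n=O(k^{0.6})$ and $W=o(g)$.

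Let $\mathcal E$ be the following event: whenever $t\in[0,1]$ and
$st\le3k$, every block of $s$ consecutive input elements contains
$st\pm g/10$ elements that are at most $t$.  Apply Fact \ref{f:tail} to
the $O(n^3)$ pairs of a block and a multiple $t$ of $1/n$, and use
monotonicity in $t$.  Since $g^2/k=k^{0.1}$, we get
$\Prob[\mathcal E]=1-o(1)$.  On $\mathcal E$,
\begin{equation}
\text{the $l$th smallest of $x_1,\ldots,x_s$ lies within $g/10s$ of
$l/s$, if $l\le2k$.}
\label{orderstat}
\end{equation}

\begin{lemma}
\label{l:window}
There is a procedure that, on $\mathcal E$, finds in sorted order all
$y_l$ with $|l-\alpha n'|\le g$, using at most
$n'+\alpha n'+O(k^{0.6})$ comparisons.
\end{lemma}
\begin{proof}
Define $1=n_0<\cdots<n_T=n'$ by $n_{s-1}=\lfloor n_s/2\rfloor$.  Among
the first $n_s$ elements, let $u_s$ and $v_s$ have ranks
$\lfloor\alpha n_s-g\rfloor$ and $\lceil\alpha n_s+g\rceil$.  If such a
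rank is out of range, use the dummy value $u_s:=0$ or $v_s:=1$.  After
stage $s$ we know those of the first $n_s$ elements that lie in
$[u_s,v_s]$, in sorted order, and the number that lie below $u_s$.
Stage $s$ compares each new element with $v_{s-1}$, then with $u_{s-1}$
if it is below $v_{s-1}$, and inserts it by binary search if it lies
between them.  The list is then trimmed to $[u_s,v_s]$.  If this is
impossible, the procedure gives up.

By \eqref{orderstat}, $n_s(v_s-\alpha)\in[0.8g,1.2g]$ unless $v_s$ is a
dummy.  If $v_{s-1}$ is not a dummy, neither is $v_s$, and
$n_s\ge2n_{s-1}$ yields $v_s<v_{s-1}$.  The same argument applies to
$u_s$.  Thus the intervals are nested, and trimming is possible.

Dummy or not, $u_{s-1}$ and $v_{s-1}$ are within $2g/n_{s-1}$ of
$\alpha$.  As $n_s-n_{s-1}\le2n_{s-1}$, on $\mathcal E$ stage $s$ makes
at most $\alpha(n_s-n_{s-1})+O(g)$ second comparisons and $O(g)$
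insertions.  There are $O(\ln n)$ stages, and an insertion costs
$O(\ln n)$.
\end{proof}

\subsection{Cost and error}
\label{ss:costerror}
From now on $i$, $j$ and $\Pi$ denote the values at Step 4.  In the
many-pivot version we assume $\alpha\ge1/4$ and $d\le2W$, so that
$j-i=d$.

\begin{lemma}
\label{l:cost}
With probability $1-o(1)$, {\sc McSelect} makes at most the following
numbers of comparisons:
\begin{align}
&n+k-(1-\theta)\mu+O(k^{0.6})&&\text{with one pivot,}\label{costone}\\
&n+k-(\alpha-\theta)|\Pi|+\beta r+O(k^{0.6})&&\text{with many pivots.}
\label{costmany}
\end{align}
\end{lemma}
\begin{proof}
Assume $\mathcal E$.  Steps 1 and 2 cost at most
$n+\alpha n'+O(k^{0.6})$.  By \eqref{orderstat}, $y_a$ and $y_b$ equal
$\alpha+O(g/n)$.  Hence any block of $s$ late elements contains
$\alpha s+O(g)$ losers.  Also only $O(g)$ late elements lie in
$[y_a,y_b]$, so all insertions together cost $O(k^{0.6})$.  Apart from
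insertion, placing an element costs one comparison.

In both versions $|\Pi|=O(k)$.  By Chebyshev's inequality, at most
$\theta|\Pi|+g$ elements are marked, with probability $1-o(1)$.  With one
pivot, $|\Pi|=\mu+O(g)$, and \eqref{costone} follows from
$\alpha n'+\mu\le k$.  With many pivots, the sweep removes a block of
$r_-$ elements from the bottom groups and a block of $r_+$ from the top
groups, where $r_-+r_+=r-|\Pi|$.  The number of elements it places is
\[
(1-\alpha)r_-+\alpha r_++O(g)\le\alpha(r-|\Pi|)+\beta r+O(g).
\]
This gives \eqref{costmany}.
\end{proof}

Let $Q$ be the number of pending elements in $(y_i,y_j)$.  For the
analysis, $Q$ is defined as if Step 1 always found the window.

\begin{lemma}
\label{l:error}
For any event $\mathcal H$ determined by the input, {\sc McSelect} fails
with probability at most
$\delta/4+(1-\Prob[\mathcal H])+82\,\Exp[Q;\mathcal H]/(\theta w)^2+o(1)$.
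\end{lemma}
\begin{proof}
Step 1 gives up with probability $o(1)$.  The number $l$ of early
elements among the $k$ smallest is hypergeometric, with mean $kn'/n$ and
variance at most $kr/n\le2\mu$.  By Chebyshev's inequality and
\eqref{window}, $a\le l<b$ except with probability
$2/\kappa^2=\delta/4$.  In that case the inequalities
\begin{equation}
\rank(y_i)\le k\le\rank(y_j)
\label{bracket}
\end{equation}
hold after Step 1.  The sweep preserves them.  Indeed, during the sweep
all pending losers are below $y_{j-1}$, so
$\rank(y_{j-1})\ge\tau(y_{j-1})$.  All pending winners are above
$y_{i+1}$, so $\rank(y_{i+1})\le\tau(y_{i+1})\le\tau(y_{j-1})$.

Fix an input satisfying \eqref{bracket}.  If $x\in\Pi$ lies outside
$(y_i,y_j)$, then $D_x=0$ on $[y_i,y_j]$.  So if $Q=0$, the target is in
$\mathcal L$, $\hat\tau$ equals the rank, and the output is exact.

Let $Q\ge1$, and let $\Delta$ be the maximum of
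$|\hat\tau(t)-\rank(t)|$ over $\mathcal L\cap[y_i,y_j]$.  The variables
$e_x:=\theta^{-1}1[x\text{ is marked}]-1$ are independent, with mean $0$
and variance at most $1/\theta$.  By \eqref{ranktau},
\[
\hat\tau(t)-\rank(t)=\sum_{x\le t}e_x-\sum_{x\text{ loser}}e_x,
\]
where both sums are restricted to the $Q$ pending elements in the
window.  Doob's inequality gives
$\Exp\Delta^2\le2(4Q/\theta)+2Q/\theta=10Q/\theta$.

Along the list, $\hat\tau$ increases in steps of $1$ or $1/\theta$.  By
\eqref{bracket}, some list element in the window has
$|\hat\tau(t)-k|\le\max\{\Delta,1/\theta\}$.  Therefore the output $z$
satisfies $|\rank(z)-k|\le2\Delta+1/\theta$, and
$\Exp(\rank(z)-k)^2\le82Q/\theta^2$.  Apply Markov's inequality.
\end{proof}

\section{Upper bounds}
\label{s:upper}
In this section $w\le k^{1/4}$, and $n$ is large in terms of $\delta$.
Small positive constants $c$, $c'$ depend only on $\delta$.

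\subsection{Choosing the parameters}
\begin{lemma}
\label{l:saveh}
If $k\ge n^{1/5}$, then $V_\delta(n,k,w)\le n+k-\Omega(h)$.
\end{lemma}
\begin{proof}
Take $\theta:=1/8$.  Note that $k^{0.6}=o(h)$ by \eqref{hnu}.

{\em One pivot.}  Let $r:=\lfloor c(w^2k)^{2/3}/\alpha\rfloor$ with
$c\le1/4$, so that $r\le n/2$.  A late element falls between $y_a$ and
$y_b$ with probability $2W/(n'+1)$.  Hence
\begin{equation}
\Exp Q=2Wr/(n'+1).
\label{EQone}
\end{equation}
This is at most an absolute constant times
$\kappa\mu^{3/2}/k\le\kappa c^{3/2}w^2$.  For small $c$, Lemma
\ref{l:error} bounds the failure probability by $\delta/2+o(1)$.  By
\eqref{costone} and Remark \ref{r:alg}(a),
\begin{equation}
V_\delta(n,k,w)\le n+k-\Omega\bigl((w^2k)^{2/3}\bigr).
\label{saveone}
\end{equation}
This proves the lemma if $\beta>1/2$.  It also does so if $h/\nu$ is
bounded below by a positive constant, because $h^3=(w^2k)^2\nu/h$.  We
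may thus assume that $\alpha\ge1/4$ and that $h/\nu$ is smaller than a
constant to be fixed below.

{\em Many pivots.}  For $c\le1/2$ and $c'\le1$, let
\[
r:=\lfloor c\nu\rfloor,\qquad d:=\lceil c'wk^{1/2}r^{-1/4}\rceil.
\]
Then $r\le n/2$, $r\to\infty$, and $d\ge c'k^{1/4}$.  We have
$\kappa r^{1/2}\le2W\le2\kappa r^{1/2}$, so each group has between
$r^{1/2}/3\kappa$ and $2r^{1/2}/\kappa$ members.  Since
$wk^{1/2}=h\nu^{-1/4}$, the requirement $d\le2W$ holds if
$h/\nu\le(c/2)^{3/4}$, which we assume.  Exactly $d-1$ groups remain
pending, and hence
\begin{equation}
c'c^{1/4}h/5\kappa\le|\Pi|\le2dr^{1/2}/\kappa.
\label{Pisize}
\end{equation}

Let $\mathcal H$ be the event that $1/8\le y_a<y_b\le7/8$ and
$y_{l+d}-y_l\le4d/n$ for all $l$.  It depends only on the early elements.
The probability of $y_{l+d}-y_l>4d/n$ equals the probability that a
binomial variable with parameters $n'$ and $4d/n$ is less than $d$.  So
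Fact \ref{f:tail} and \eqref{orderstat} give $\Prob[\mathcal H]=1-o(1)$.

Condition on the early elements, on the outcomes of Step 2, and on the
values in the groups that the sweep removes.  The sweep uses no other
information.  Thus a pending element with pivot $y_l$ is uniform on
$(0,y_l)$ or on $(y_l,1)$.  On $\mathcal H$ it lies in $(y_i,y_j)$ with
probability at most $32d/n$.  By \eqref{Pisize},
\[
\Exp[Q;\mathcal H]\le64d^2r^{1/2}/\kappa n\le128(c'w)^2.
\]
Choose $c'$ so that Lemma \ref{l:error} bounds the failure probability by
$\delta/2+o(1)$.  Then choose $c$ with $c^{3/4}\le c'/80\kappa$.  By
\eqref{hnu} and \eqref{Pisize}, $\beta r\le ch\le|\Pi|/16$.  As
$\alpha-\theta\ge1/8$, the cost \eqref{costmany} is at most
$n+k-|\Pi|/16+O(k^{0.6})=n+k-\Omega(h)$.
\end{proof}

\subsection{Handling small ranks}
When $k$ is small, it pays more to ignore part of the input.

\begin{theorem}
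\label{t:upper}
For $1\le w\le k^{1/4}$ and $n$ large in terms of $\delta$, we have
$V_\delta(n,k,w)\le n+k-\Omega(f)$.
\end{theorem}
\begin{proof}
If $h\ge w^2n/k$, then $h\le wk^{3/4}$ forces $k\ge n^{4/7}$, and Lemma
\ref{l:saveh} applies.  So let $w^2n/k>h$.  By \eqref{hnu}, this implies
$k<n^{2/3}$.

Discard $u:=\lfloor cw^2n/k\rfloor$ random elements, where $c\le1/8$.
Let $e$ be an integer nearest to $uk/n$, and select the $(k-e)$th
smallest of the remaining elements exactly.  If $k<n^{1/4}$, a tournament
does this in $n-u+O(k\ln n)$ comparisons.  Otherwise apply Lemma
\ref{l:window} to the remaining elements, with all of them early.  It
takes at most $n-u+k+O(k^{0.6})$ comparisons and works with probability
$1-o(1)$.  In either case the remainder is $o(u)$, and $u=\Omega(f)$.

Let $B_l$ count the discarded elements among the $l$ smallest.  The
selected element has rank at least $k+w$ only if $B_{k+w-1}\ge e+w$, and
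rank at most $k-w$ only if $B_{k-w}\le e-w$.  Each of these events needs
a deviation of at least $w-1/2-w/8\ge3w/8$ from the mean.  Both variables
are hypergeometric with variance at most $2cw^2$.  Hence the two events
have total probability at most $30c$, which is at most $\delta/2$ for
small $c$.
\end{proof}

\section{Lower bounds}
\label{s:lower}
We shall bound the probability of success on independent uniform inputs
$x_1,\ldots,x_n\in(0,1)$.  By conditioning on its coins, we may take the
algorithm to be deterministic.  It makes at most $m$ comparisons and
returns an element $z$.  Throughout this section $k$ exceeds a large
absolute constant, and implied constants are absolute.  An event is
{\em likely\/} if its probability is $1-O(k^{-1/5})$.

\subsection{Reading the input bit by bit}
\label{ss:bits}
Let $\eta:=k^{0.6}/n$.  Elements in $[\alpha-\eta,\alpha+\eta]$ are
{\em central\/}; denote them by $t_1<\cdots<t_q$.  The others are
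{\em outer}.  An outer element $x$ has a {\em bit\/}
$\xi_x:=1[x<\alpha]$ and a {\em depth}
\[
\rho_x:=\frac{\alpha-\eta-x}{\alpha-\eta}\quad\text{if }\xi_x=1,\qquad
\rho_x:=\frac{x-\alpha-\eta}{1-\alpha-\eta}\quad\text{if }\xi_x=0.
\]
Central elements have depth $0$.  For either value of the bit, the depth
of an outer element is uniform on $(0,1)$.

Reveal to an observer which elements are central, their values, and all
depths.  Given this information, the bits are independent and equal $1$
with probability $p:=(\alpha-\eta)/(1-2\eta)$.  Note that
\begin{equation}
k/2n\le p\le\alpha\le1/2,\qquad(\alpha-p)n=O(k^{0.6}).
\label{pbounds}
\end{equation}
If $\rho_x>\rho_y$, then $x<y$ holds exactly when $\xi_x=1$.  So a
comparison tells the observer the bit of the deeper element and nothing
else.  Comparisons of two central elements tell the observer nothing new.

We say that $x$ is {\em resolved\/} by its first comparison with an
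element of smaller depth, and call that element its {\em parent\/}
$\pi(x)$.  At this moment the observer {\em reads\/} $\xi_x$.  Let $M$ be
the number of outer elements that are unresolved when the algorithm
stops.  The observer then reads their bits in a fixed order.  Thus all
$n-q$ bits are read one at a time.  Before each reading, the observer
knows whose bit comes next, and its parent if it has one.  Given the
past, that bit is $1$ with probability $p$.

Let $\mathcal A$ be the event that $q\le3k^{0.6}$ and that all elements
whose ranks are within $2k^{1/2}$ of $k$ are central.  The numbers of
elements below $\alpha\pm\eta$ have means $k-1/2\pm k^{0.6}$ and
variances at most $2k$.  By Chebyshev's inequality, $\mathcal A$ is
likely.

\begin{lemma}
\label{l:unresolved}
If $w\le k^{1/2}$ and $A>0$, then
$\Prob[\mathcal A,\ \text{success},\ M>Aw^2n/k]=O(A^{-1/2})$.
\end{lemma}
\begin{proof}
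On $\mathcal A$, success implies that $z$ is central.  Condition on what
the observer knows when the algorithm stops.  This determines $M$, $z$,
and whether $z$ is central.  If it is, $\rank(z)$ is a known number plus
the sum of the $M$ unread bits.  By \eqref{pbounds} this sum has variance
at least $Mk/4n$.  Apply Fact \ref{f:atom} to each of the $2w-1$
successful ranks.
\end{proof}

\subsection{Comparisons that straddle the target}
\label{ss:straddle}
For the rest of \S\ref{s:lower}, let $w\le k^{1/4}$ and
$d:=\lceil w^2k/h\rceil$.  By \eqref{hf} and \eqref{hnu},
\begin{equation}
wk^{1/4}\le d\le k^{1/2}+1,\qquad d\nu^{1/2}\le2h.
\label{dbounds}
\end{equation}
Partition $X$ into the sets $L$, $Z$ and $H$ of elements with ranks below
$k-d$, in $[k-d,k+d]$, and above $k+d$.  On $\mathcal A$ all elements of
$Z$ are central, so an outer element lies in $L$ if its bit is $1$, and
in $H$ otherwise.  Among the resolved elements $x$, let
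\begin{center}
\begin{tabular}{ll}
$N$ count those with $\pi(x)\in L$,&
$S_L$ count those with $\xi_x=1$, $\pi(x)\in H$,\\
$G$ count those with $\pi(x)\in Z$,&
$S_H$ count those with $\xi_x=0$, $\pi(x)\in L$.
\end{tabular}
\end{center}

\begin{lemma}
\label{l:straddle}
It is likely that
\begin{equation}
S_H=(1-\alpha)N+O(k^{0.6}),\qquad S_L=\alpha(n-M-N-G)+O(k^{0.6}).
\label{straddles}
\end{equation}
\end{lemma}
\begin{proof}
Put $e_x:=\xi_x-p$.  For $U\subset X$, let $T(U)$ be the sum of $e_x$
over the resolved $x$ with $\pi(x)\in U$.  Then
\[
S_H=(1-p)N-T(L),\qquad S_L=p(n-q-M-N-G)+T(X)-T(L\cup Z).
\]
In view of \eqref{pbounds}, it suffices to bound these three values of
$T$ by $O(k^{0.6})$.  On $\mathcal A$, each of $L$ and $L\cup Z$ is the
disjoint union of $U_0:=\{x\text{ outer}:\xi_x=1\}$ and a set of the form
$\{t_1,\ldots,t_l\}$.

Work conditionally on the initial information, with $q\le3k^{0.6}$.  Fact
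\ref{f:tail}, with $\sigma^2=k$, applies to $T(X)$ and to
$T(\{t_1,\ldots,t_l\})$ for each fixed $l$.  So all these sums are at
most $k^{0.6}$ in modulus, except with probability
$O(k^{0.6}\exp(-k^{0.2}/4))$.

It remains to bound $T(U_0)$, where a parent's bit may be read after that
of its child.  If $x$ has an outer parent $y$, let $\theta_x:=\xi_y$ if
$y$ is read before $x$, and $\theta_x:=p$ otherwise.  For all other outer
$x$, let $\theta_x:=0$.  For outer $y$, let $F_y$ be the sum of $e_x$
over the children $x$ of $y$ that are read before $y$.  Then
\[
T(U_0)=\sum_x\theta_xe_x+\sum_yF_ye_y.
\]
In both sums each coefficient is known before the corresponding bit is
read, so the terms, taken in reading order, are martingale differences.
The same is true of each $F_y$.  Hence the first sum has second moment at
most $pn\le k$.  Since each element has at most one parent, the second
sum has second moment at most $p\sum_y\Exp F_y^2\le p^2n\le k$.  By
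Chebyshev's inequality, $|T(U_0)|\le k^{0.6}$ is likely.
\end{proof}

\subsection{Parents near the target}
\label{ss:near}
By \eqref{straddles}, $S_L+S_H$ is about $k-\alpha M-\alpha G+\beta N$.
So parents in $Z$ reduce the number of straddles, whereas parents in $L$
increase it.  We show that an algorithm cannot aim well enough to gain
much from this.

\begin{lemma}
\label{l:near}
For $A\ge1$,
$\Prob[\mathcal A,\ \alpha(G-\beta N)\ge Ah/4]=O(A^{-1/2})$.
\end{lemma}
\begin{proof}
Say that a resolved element with parent $t_l$ has {\em address\/} $l$.
Let $l^*:=k-\sum_x\xi_x$.  On $\mathcal A$ the target is $t_{l^*}$, and
$G$ counts the addresses in $[l^*-d,l^*+d]$, with multiplicity.

For $J=1,2,4,\ldots$, let block $J$ consist of the elements after whose
reading at least $J$ and fewer than $2J$ bits remain.  Each block has at
most $J$ members, and the blocks cover every outer element except the
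last one read.  Let $G_J(l)$ count the addresses of block $J$ that lie in
$[l-d,l+d]$, and let $K_J(l)$ count those that are at most $l+d$.  For
any $s>0$,
\begin{equation}
\sum_lG_J(l)\,1[K_J(l)\le s]\le(2d+1)\min\{s,J\}.
\label{address}
\end{equation}
Indeed, only the $\lfloor s\rfloor$ smallest addresses of the block can
contribute, and each contributes for at most $2d+1$ values of $l$.

If block $J$ is nonempty, condition on the moment when exactly $J$ bits
remain.  The functions $G_J$ and $K_J$ are then known.  By Fact
\ref{f:atom} and \eqref{pbounds}, $l^*$ takes each value with probability
at most $2(\alpha J)^{-1/2}$.  On $\mathcal A$ we have
$K_J(l^*)\le N+G$.  Summing \eqref{address} over the blocks gives
\begin{equation}
\Exp[\alpha G;\ \mathcal A,\ N+G\le s]
\le1+2(2d+1)\alpha^{1/2}\sum_J\frac{\min\{s,J\}}{J^{1/2}}
=O\bigl(1+d(\alpha s)^{1/2}\bigr).
\label{EG}
\end{equation}

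Suppose $\alpha(G-\beta N)\ge Ah/4$.  Then
$Bh/4\le\alpha G<Bh/2$ for some $B\in\{A,2A,4A,\ldots\}$, and
$\alpha\beta N<Bh/2$.  Hence $N+G\le s:=\min\{n,Bh/\alpha\beta\}$, and
$\alpha s\le B\nu$ by \eqref{hnu}.  For this $B$, Markov's inequality,
\eqref{EG} and \eqref{dbounds} bound the probability by
\[
O\bigl((1+d(B\nu)^{1/2})/Bh\bigr)=O(B^{-1/2}).
\]
Sum over $B$.
\end{proof}

\subsection{Loose elements}
\label{ss:loose}
Let $\Gamma$ be the graph on $X$ whose edges are the compared pairs.  Its
{\em core\/} is what remains after repeatedly deleting vertices of degree
at most $5$.  Coloring greedily in reverse order of deletion, we split
the vertices outside the core into six independent sets.  Remove $z$ from
these sets and call them $I_1,\ldots,I_6$.  With a fixed rule for the
choices involved, they depend only on the outcomes of the comparisons.

An element of $L$ is {\em loose\/} if it has no larger neighbor in
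$L\cup Z$.  An element of $H$ is {\em loose\/} if it has no smaller
neighbor in $H\cup Z$.  Give weight $1$ to each loose element of $L$, and
weight $2\alpha$ to each loose element of $H$.

\begin{lemma}
\label{l:loose}
If $\mathcal A$ and \eqref{straddles} hold, then the loose elements
outside the core have total weight at least
\[
n+k-m-M-\alpha(G-\beta N)-O(k^{0.6}).
\]
\end{lemma}
\begin{proof}
Let $R_L$ and $R_H$ be the numbers of loose elements in $L$ and $H$.  To
every other element of $L\cup H$, assign one edge witnessing that it is
not loose.  These edges are distinct, and none joins $L$ to $H$.  To
every element counted by $S_L$ or $S_H$, assign also the edge to its
parent.  These edges are distinct, and all join $L$ to $H$.  If $Y$ edges
remain unassigned, then
\[
m\ge n-|Z|-R_L-R_H+S_L+S_H+Y.
\]
By \eqref{straddles} and $|Z|=O(k^{1/2})$, this gives
\begin{equation}
R_L+R_H\ge n+k-m-\alpha M-\alpha G+\beta N+Y-O(k^{0.6}).
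\label{RLRH}
\end{equation}
A resolved element of $H$ is larger than its parent, so if it is loose,
it is counted by $S_H$.  Therefore
$R_H\le S_H+M+q\le(1-\alpha)N+M+O(k^{0.6})$.  Subtracting $\beta$ times
this inequality from \eqref{RLRH}, and using $\alpha+\beta\le1$, we get
\[
R_L+2\alpha R_H\ge n+k-m-M-\alpha(G-\beta N)+Y-O(k^{0.6}).
\]

Suppose the core has $K$ vertices.  It has minimum degree at least $6$,
so it spans at least $3K$ edges.  Each vertex was assigned at most two
edges, both incident with it, so the core spans at most $2K+Y$ edges.
Thus $K\le Y$.  Since weights are at most $1$, the core carries weight at
most $Y$.
\end{proof}

We now discard the observer's information and show that an independent
set of large weight makes success improbable.  Let $l_x$ be the largest
neighbor of $x$ that is smaller than $x$, or $0$ if there is none.  Let
$u_x$ be the smallest neighbor that is larger than $x$, or $1$ if there
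is none.  Put $\lambda:=d/8n$, and call $x$ {\em wide\/} if
$l_x\le z-\lambda$ and $u_x\ge z+\lambda$.  For $s=1,\ldots,6$, let
\[
\omega_s:=\sum_{x\in I_s\text{ wide}}
\bigl(1[x<z]+2\alpha\,1[x>z]\bigr).
\]

\begin{lemma}
\label{l:resample}
For $A>0$ and each $s$,
$\Prob[\text{success},\ z\le2\alpha,\ \omega_s\ge Ah/12]=O(A^{-1/3})$.
\end{lemma}
\begin{proof}
Condition on the outcomes of all comparisons and on the values of all
elements outside $I_s$.  This fixes the value of $z$, which we may assume
is at most $2\alpha$.  Since $I_s$ is independent in $\Gamma$, it also
fixes $l_x$ and $u_x$ for $x\in I_s$.  The inputs that give these
outcomes are exactly those satisfying the inequalities along the edges.
Hence the elements $x\in I_s$ are conditionally independent and uniform
on $(l_x,u_x)$.

Let $p_x$ be the conditional probability that $x<z$, and let
$\sigma^2:=\sum_{x\in I_s}p_x(1-p_x)$.  By Fact \ref{f:atom}, success has
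conditional probability at most $2w/\sigma$.

For wide $x\in I_s$, we have $p_x=(z-l_x)/(u_x-l_x)$.  Since
$\lambda\le\alpha$,
\[
\frac{p_x+2\alpha(1-p_x)}{p_x(1-p_x)}
=1+\frac{z-l_x}{u_x-z}+2\alpha\,\frac{u_x-l_x}{z-l_x}
\le\frac{5\alpha}{\lambda}\le\frac{40k}{d}\le\frac{40h}{w^2}.
\]
So $\omega_s$ has conditional mean at most $40h\sigma^2/w^2$, and
$\omega_s\ge Ah/12$ has conditional probability at most
$480\sigma^2/Aw^2$.  Use this bound if $\sigma\le A^{1/3}w$, and the
bound $2w/\sigma$ otherwise.
\end{proof}

\begin{theorem}
\label{t:lower}
Let $1\le k\le(n+1)/2$, $1\le w\le k^{1/4}$ and $A\ge1$.  A randomized
algorithm that makes at most $n+k-Af$ comparisons succeeds on a uniformly
random permutation with probability $O(A^{-1/5})$.
\end{theorem}
\begin{proof}
We may assume that $A$ is large.  Since $An/k\le Af\le n+k\le2n$, we have
$k\ge A/2$.  Thus $k$ is large, and likely events fail with probability
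$O(A^{-1/5})$.

Let $\mathcal B$ be the event that no subinterval of
$[\alpha-\eta,\alpha+\eta]$ of length at most $\lambda$ contains more
than $d/2$ elements.  Each such subinterval lies in one of $O(k^{0.6})$
fixed intervals of length $2\lambda$, each of which contains at most
$d/4$ elements on average.  As $d\ge k^{1/4}$, Fact \ref{f:tail} shows
that $\mathcal B$ is likely.

By Lemmas \ref{l:unresolved}, \ref{l:straddle} and \ref{l:near}, it
suffices to bound the probability of success together with $\mathcal A$,
$\mathcal B$, \eqref{straddles}, $M\le Aw^2n/k$ and
$\alpha(G-\beta N)<Ah/4$.  Suppose all these hold.  Since
$h\ge k^{2/3}$, Lemma \ref{l:loose} shows that the loose elements outside
the core weigh at least
\[
Ah-Ah/4-O(k^{0.6})\ge Ah/2.
\]
We have $w\le d/2$ by \eqref{dbounds}, so $z\in Z$; in particular $z$ is
central and $z\le2\alpha$.  The largest element of $L$ and the smallest
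element of $H$ are central too, and each is more than $d/2$ ranks from
$z$.  By $\mathcal B$, all of $L$ lies below $z-\lambda$ and all of $H$
lies above $z+\lambda$.  Consequently every loose element is wide, and
$\omega_s\ge Ah/12$ for some $s$.  Lemma \ref{l:resample} completes the
proof.
\end{proof}

\section{The complexity of selection with bounded error}
\label{s:main}
\begin{theorem}
\label{t:main}
For each $\delta\in(0,1)$ there are positive constants $\gamma_1$,
$\gamma_2$ and $n_0$ such that, for all $n\ge n_0$, $1\le k\le(n+1)/2$
and integers $1\le w\le k^{1/4}$,
\[
n+k-\gamma_2f\le V_\delta(n,k,w)\le n+k-\gamma_1f,
\]
with $f$ given by \eqref{hf}.  The upper bound holds for inputs with
equal elements, and the lower bound holds already for distinct elements.
\end{theorem}
\begin{proof}
The upper bound is Theorem \ref{t:upper}.  For the lower bound, take
$\gamma_2$ so large that Theorem \ref{t:lower} with $A=\gamma_2$ gives a
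probability of success below $1-\delta$.
\end{proof}

\begin{corollary}
For each fixed $\delta\in(0,1)$, finding the exact median with error
probability at most $\delta$ takes $3n/2-\Theta(n^{3/4})$ comparisons.
\end{corollary}

Our estimates also give the leading constant for larger tolerances.

\begin{theorem}
\label{t:phases}
Fix $\delta\in(0,1)$, and let $n\to\infty$ with
$k/n\to\bar\alpha\in(0,1/2]$ and $w\le n$.  Then
\[
\frac{V_\delta(n,k,w)}{n}\to
\begin{cases}
1+\bar\alpha&\text{if }w/n^{1/4}\to0,\\
1&\text{if }w/n^{1/4}\to\infty\text{ and }w/n^{1/2}\to0,\\
0&\text{if }w/n^{1/2}\to\infty.
\end{cases}
\]
\end{theorem}
\begin{proof}
In the first case $f=o(n)$, and Theorem \ref{t:main} applies.

In the second case, fix $\epsilon\in(0,1)$ and run the one-pivot version
with $r:=\lfloor(1-\epsilon)n\rfloor$ and $\theta:=\epsilon$.  By
\eqref{EQone}, $\Exp Q=O(n^{1/2})=o(w^2)$.  Lemmas \ref{l:cost} and
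\ref{l:error} give $V_\delta\le n+2\epsilon k+o(n)$.  Conversely, each
comparison resolves at most one element, so $m\ge n-q-M$.  If the
probability of success is at least $1-\delta$, then Lemma
\ref{l:unresolved} with a large constant $A$ shows that some run has
$q\le3k^{0.6}$ and $M\le Aw^2n/k=o(n)$.  Hence $m\ge n-o(n)$.

In the third case, draw a random sample of size
$s:=\lceil n^{3/2}/w\rceil=o(n)$, and select its $\lceil ks/n\rceil$th
smallest element in $O(s)$ comparisons \cite{BFPRT73}.  By Chebyshev's
inequality, its rank in $X$ differs from $k$ by $O(n/s^{1/2})=o(w)$ in
probability.
\end{proof}

\begin{remarks}
(a) Theorem \ref{t:lower} applies to any algorithm stopped after $n+k-Af$
comparisons.  Thus an errorless algorithm exceeds this number on a random
input with probability $1-O(A^{-1/5})$, where $f$ is taken with $w=1$.
For $k\to\infty$, this matches the high probability bound $n+k+o(n)$ of
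\cite{Kiw02} from below.

(b) If expected cost is charged instead, an algorithm may simply give up
with probability $\delta$.  For exact selection with $k\to\infty$, little
more can be gained.  The same stopping argument, with $A\to\infty$
slowly, shows that the expected cost is at least $(1-\delta-o(1))(n+k)$.

(c) It remains open whether
$(3n/2-V_\delta(n,\lceil n/2\rceil,1))/n^{3/4}$ converges, and how this
quantity depends on $\delta$.
\end{remarks}

\end{document}
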